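\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ind}{\operatorname{Ind}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cohomological DT invariants from cyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Descombes expressed the framed cohomological Donaldson--Thomas invariants of a toric quiver as a sum over pyramid partitions, multiplied by an explicit correction factor. We give a short proof of this formula. After changing the cut of the potential from one stratum of the threefold to the next, the correction factor becomes a count of isomorphism classes of representations of cyclic quivers. The proof uses neither BPS sheaves nor any previously computed DT invariant.
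\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A consistent brane tiling defines a quiver with potential $(Q,W)$, whose Jacobian algebra $J$ is a noncommutative crepant resolution of an affine toric Calabi--Yau threefold $X$. One can frame this quiver at a node $i$ (a D6 framing), or along the divisor $D$ of a corner of the toric diagram (a D4 framing). In both cases the numerical Donaldson--Thomas (DT) invariants count pyramid partitions with signs \cite{MR,NYY}.

Descombes \cite{Des} refined this count to the generating series $Z_i(x)$ and $Z_D(x)$ of cohomological DT invariants. A slope $s$ on the lattice $L$ of the tiling gives each pyramid $\pi$ an index $\Ind^s_\pi$. A side $z$ of the toric diagram, of lattice length $K_z$, has a normal vector $l_z\in L$. Its zig-zag paths cut the tiling into $K_z$ strips, whose dimension vectors $\alpha^z_k$ add up to $\delta=(1,\dots,1)$. Write $\alpha^z_{[k,k'[}=\alpha^z_k+\dots+\alpha^z_{k'-1}$ for $k\neq k'$ in $\ZZ/K_z\ZZ$, and $S_{\pm i}(x^d)=\LL^{\pm d_i/2}x^d$. Section \ref{secprel} gives the full definitions.

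\begin{theorem}[{\cite[Theorem 4.5]{Des}}]\label{main}
Let $s$ be a generic slope.

$i)$ If the corner of $D$ lies between the sides $z,z'$, and $s(l_z),s(l_{z'})>0$, then
\[
Z_D(x)=\sum_{\pi\in\Pi_D}\LL^{\Ind^s_\pi/2}x^{d_\pi}.
\]

$ii)$ Let $[z,z']$ be the interval of sides $\tilde z$ with $s(l_{\tilde z})<0$, and put $K=\sum_{\tilde z\in[z,z']}K_{\tilde z}$. Then
\[
Z_i(x)=S_{-i}\Big[\Exp\Big(\sum_d\Delta^s\Omega_d\,\frac{\LL^{d_i}-1}{\LL^{1/2}-\LL^{-1/2}}\,x^d\Big)\Big]\sum_{\pi\in\Pi_i}\LL^{\Ind^s_\pi/2}x^{d_\pi},
\]
where
\begin{align*}
\sum_d\Delta^s\Omega_d\,x^d={}&\big(\LL^{3/2}+(K-2)\LL^{1/2}-(K-1)\LL^{-1/2}\big)\sum_{n\geq1}x^{n\delta}\\
&+(\LL^{1/2}-\LL^{-1/2})\sum_{\tilde z\in[z,z']}\sum_{k\neq k'}\sum_{n\geq0}x^{n\delta+\alpha^{\tilde z}_{[k,k'[}}.
\end{align*}
\end{theorem}

The sum over pyramids counts the framed modules which have a limit under the flow of $s$. Most of the work in \cite{Des} goes into the correction factor, which accounts for the other modules. There the problem is transferred to BPS sheaves by the integrality theorem of \cite{DM}, and is split into pieces by a support lemma. The pieces are evaluated using a derived equivalence with a crepant resolution, DT/PT wall crossing, the motives of Hilbert schemes of points \cite{BBS}, a comparison of critical charts, the DT invariants of McKay quivers \cite{MozMcKay}, and a duality coming from Braden's theorem. The later papers \cite{Des22,Des25} extend the localization step to general $(-1)$-shifted symplectic spaces and stacks.

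Our proof needs none of these ingredients. Each side $z$ gives a central element $v^z\in J$, which is a coordinate on $X$. Dimensional reduction along a corner only sees the coordinates of the two adjacent sides, and for this reason it is set aside in \cite[Remark 3.4]{Des}. However, two coordinates at a time are enough. The series $\cA^Y$ counting modules supported in $Y\subset X$ is multiplicative in $Y$, so we may use a different corner for each stratum. Once $v^z$ is inverted and a corner is cut, a module is just a representation of the cyclic quiver with $K_z$ nodes, together with an automorphism. By Burnside's argument, such pairs count isomorphism classes. If $z^+$ is the side following $z$, this gives
\begin{equation}\label{key}
\cA^{\{v^z\neq0,\ v^{z^+}=0\}}=\Exp(N_z),\qquad \cA^{\{v^z\neq0\}}=\Exp(N_z+N_0),
\end{equation}
where
\[
N_z=K_z\sum_{n\geq1}x^{n\delta}+\sum_{k\neq k'}\sum_{n\geq0}x^{n\delta+\alpha^z_{[k,k'[}},\qquad N_0=(\LL-1)\sum_{n\geq1}x^{n\delta}.
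\]
The series $N_z$ lists the nilpotent indecomposables of the cyclic quiver, and $N_0$ lists the invertible Jordan blocks. The correction term is their sum:
\begin{equation}\label{delta}
\sum_d\frac{\Delta^s\Omega_d}{\LL^{1/2}-\LL^{-1/2}}\,x^d=N_0+\sum_{\tilde z\in[z,z']}N_{\tilde z}.
\end{equation}

The multiplicativity, the passage to framed invariants and the sum over pyramids all follow from the integral identity of Kontsevich and Soibelman. We include a short proof of this identity, so that Braden's theorem is not needed there either.

Formula \eqref{key} also recovers the result of \cite{Des} on BPS invariants. BPS sheaves enter only at this point, because the statement is about them.

\begin{corollary}\label{bps}
Let $\theta$ be a generic stability parameter and $d\notin\mathbb{N}\delta$. Let $m_d$ be the coefficient of $x^d$ in $\sum_zN_z$, the sum being over all sides. Then $\Omega_{\theta,d}-m_d\LL^{1/2}$ is invariant under Poincar\'e duality. In particular, this holds for the attractor invariants.
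\end{corollary}

Theorem 3.8 of \cite{Des} consists of this statement together with the values of $\Omega_{\theta,n\delta}$, which go back to \cite{BBS} and \cite[Remark 5.2]{MP}. We neither use nor reprove those values.

\medskip

Several steps come from earlier work. The strata defined by two consecutive coordinates appear in the proof of \cite[Proposition 3.7]{Des}. The first assertion of Lemma \ref{forms} and the D6 case of Lemma \ref{fixed} are proved essentially as in \cite{Des,MR}. Localization for vanishing cycles is also due to Maulik (see \cite[\S5.3]{BJM}) and Richarz \cite{Ric}. Cutting the potential and then separating invertible from nilpotent parts is the method of \cite{MMNS,MN} and of the examples in \cite[\S6]{MP}. Pairs consisting of a representation and an endomorphism are counted in \cite{MozMcKay,BM}. For local $PdP_2$, Xing \cite{Xing} has related the extra attractor invariants to nilpotent chains on a cycle of length two, by deforming the potential. Our contribution is the direct derivation of \eqref{key} for every tiling, and the resulting shorter route to Theorem \ref{main}.

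\medskip

The plan is the following.
\begin{itemize}
\item Section \ref{secprel} states the results that we quote, proves the integral identity, and defines the generating series.
\item Section \ref{secinv} proves \eqref{key}, and deduces the correction factor and Corollary \ref{bps}.
\item Section \ref{secloc} computes the sum over pyramids and completes the proof of Theorem \ref{main}.
\item Section \ref{secex} illustrates the computation on two examples.
\end{itemize}

\section{Background on vanishing cycles and toric quivers}\label{secprel}

\subsection{Vanishing cycles}

\subsubsection{Standard properties}

For a complex variety $Y$, let $\mathsf K(Y)$ be the Grothendieck group of monodromic mixed Hodge modules on $Y$. It is graded by weight, so the classes $\LL^n-1$ are not zero divisors, and we invert them. We write $\int_SF$ for the class of the compactly supported cohomology of the pullback of $F$ to $S$. This is additive in $S$, so it is defined for constructible sets and is preserved by bijective morphisms.

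For a regular function $w$ on $Y$, let $\phi_w$ be the monodromic vanishing cycle functor, normalized so that $\phi_0$ is the identity. Put $\varphi_w=\phi_w\QQ_Y$. We use the following properties. See \cite[\S2]{DM} for the first two, and \cite[Appendix A]{Dav} for the third, which is dimensional reduction.
\begin{itemize}
\item[(V1)] $\phi_w$ commutes with proper pushforward and smooth pullback.
\item[(V2)] On smooth varieties, $\varphi_w$ is supported on the critical locus, and $\varphi_{w\boxplus w'}=\varphi_w\boxtimes\varphi_{w'}$. At a nondegenerate critical point in $r$ variables with critical value $0$, the stalk of $\varphi_w$ is $\LL^{r/2}$.
\item[(V3)] If $Y$ is smooth, $w=\sum_ky_kf_k$ on $Y\times\CC^r$ with $f_k\in\CC[Y]$, and $S\subset Y$ is locally closed, then $\int_{S\times\CC^r}\varphi_w=\LL^r\,[S\cap\{f_1=\dots=f_r=0\}]$.
\end{itemize}

\subsubsection{The integral identity}

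Let $T=\CC^*$ act on a smooth affine variety $Y$. Let $Y^0$ be the fixed locus, and let $Y^+$ (resp.\ $Y^-$) be the closed set of points with a limit as $t\to0$ (resp.\ $t\to\infty$). By \cite{BB}, $Y^0$ is smooth and the limit map $\rho:Y^+\to Y^0$ is a bundle of affine spaces. Its rank $d^+$ is the number of positive tangent weights.

The next statement is known in several forms \cite{KS08,KS10,NP,Ric,Bu}. The proof below is a variant of the approximation by proper maps in \cite{DM}.

\begin{proposition}\label{integral}
If $w$ is $T$-invariant, then $\rho_!(\varphi_w|_{Y^+})=\LL^{d^+}\varphi_{w|Y^0}$ in $\mathsf K(Y^0)$.
\end{proposition}

\noindent Proof: The function $w$ descends along the affine quotient $h:Y\to B$. For a morphism $g:U\to Y$, put
\[
\epsilon(U)=(hg)_!\,g^*\varphi_w-\phi_w\,(hg)_!\,\QQ_U\in\mathsf K(B).
\]
This is additive under decompositions of $U$. The map $h|_{Y^+}$ is $\rho$ followed by the closed embedding $Y^0\to B$, and $\rho_!\QQ=\LL^{d^+}\QQ$. So we must show that $\epsilon(Y^+)=0$.

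We claim that $\epsilon(U)=0$ if $g$ is smooth and equivariant, and $T$ acts on $U$ with finite stabilizers and a geometric quotient $r:U\to U/T$ which is proper over $B$. By (V1), it is enough to show that $r_!\phi_w\QQ_U$ and $\phi_wr_!\QQ_U$ have the same class. Choose a finite subgroup $\mu\subset T$ containing all stabilizers. As $T$ is connected, $\mu$ acts trivially on the cohomology of $r_!\QQ_U$ and of $r_!\phi_w\QQ_U$. Taking $\mu$-invariants and applying (V1) to the finite map $U\to U/\mu$, we may replace $U$ by $U/\mu$. Then $r$ is a principal $\CC^*$-bundle, and by (V1) both classes are $(\LL-1)\phi_w\QQ_{U/T}$.

The claim applies to $U_\pm=Y\setminus Y^\pm$. Indeed, these are the semistable loci for the two generating characters of $T$, and they contain no fixed point. It applies for the same reason to the semistable locus $U\subset Y\times\mathbb{P}^1$ for $\mathcal O(1)$, where $T$ acts on $\mathbb{P}^1$ with weights $(1,-1)$. Over the three orbits of $\mathbb{P}^1$ we have $U=U_+\sqcup(Y\times\CC^*)\sqcup U_-$. Hence $(\LL-1)\epsilon(Y)=0$, and $\epsilon(Y^+)=\epsilon(Y)-\epsilon(U_+)=0$. $\Box$

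\subsection{Toric quivers}

The nodes $Q_0$, arrows $Q_1$ and faces of $Q$ are dual to the tiles, edges and vertices of a consistent brane tiling. The potential $W$ is the signed sum of the faces, and $J=\CC Q/(\partial W)$. Paths are composed from right to left. A weak path is a path which may also use inverse arrows.

Let $\Lambda$ be the quotient of $\ZZ^{Q_1}$ in which all faces have the same class $\kappa$. Every weak path $u$ has a weight $\wt(u)\in\Lambda$. The weights of weak cycles form a lattice $M$ of rank three, and $L=M/\ZZ\kappa$.

A cut, or perfect matching, is a set $I$ of arrows meeting each face once. Counting arrows in $I$ gives a linear form $\chi_I$ on $\Lambda$ with $\chi_I(\kappa)=1$. The toric diagram is the convex hull of the $\chi_I|_M$. We quote two facts on consistent tilings.
\begin{itemize}
\item[(T1)] Each corner of the diagram comes from a unique cut. If $I,I'$ are the cuts at the ends of a side $z$, their symmetric difference consists of $K_z$ parallel zig-zag paths, and every zig-zag path arises from exactly one side. These paths divide the torus into $K_z$ annuli, called strips. For a suitable cyclic numbering, the arrows of $I'\setminus I$ go from a strip $k$ to the strip $k+1$, and those of $I\setminus I'$ go backwards \cite[\S3]{Gul}, \cite[Theorem 1.47]{ABC}.
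\item[(T2)] Two paths with the same source are equal in $J$ if and only if they have the same weight \cite[\S4]{MR}. The weight $\lambda$ of a weak path $j\to j'$ is the weight of a path $j\to j'$ if and only if $\chi_I(\lambda)\geq0$ for all corner cuts $I$.
\end{itemize}
The last assertion is usually stated as the existence, between any two nodes of the periodic quiver, of a path avoiding some corner cut $I$ \cite[Chapter 6]{Bro}, \cite[\S8]{Boc}. Multiplying that path by $\chi_I(\lambda)$ faces gives the form above. By (T1) every arrow lies in a corner cut, so the sum $\ell=\sum_I\chi_I$ over the corners is positive on every arrow.

Let $M^+\subset M$ be the cone on which $\chi_I\geq0$ for all corners. For $\lambda\in M^+$, (T2) gives a cycle of weight $\lambda$ at each node, and the sum $v^\lambda$ of these cycles is central. Hence a finite-dimensional $J$-module is the direct sum of its generalized eigenspaces, indexed by points of $X=\operatorname{Spec}\CC[M^+]$. The points which occur form its support.

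The rays of $M^+$ have primitive generators $\lambda_z$ indexed by the sides, and $\chi_I(\lambda_z)=0$ exactly when the corner $I$ is an end of $z$. We write $v^z=v^{\lambda_z}$, and $l_z$ for the image of $\lambda_z$ in $L$. The torus orbits of $X$ correspond to the faces of $M^+$, which gives:
\begin{itemize}
\item[(T3)] At a point of $X$, the sides $z$ with $v^z\neq0$ are none, one, two consecutive ones, or all.
\end{itemize}

\subsection{Framings and generating series}

Let $R_d$ be the vector space of representations of $Q$ of dimension $d$, let $G_d=\prod_jGL_{d_j}$, and let $\varphi_d=\varphi_{\Tr W}\in\mathsf K(R_d)$. The critical points of $\Tr W$ are the $J$-modules. Put
\[
\chi_Q(d,d')=\sum_jd_jd'_j-\sum_{(b:j\to j')\in Q_1}d_jd'_{j'},\qquad\langle d,d'\rangle=\chi_Q(d,d')-\chi_Q(d',d).
\]
Series are multiplied by the rule $x^dx^{d'}=\LL^{\langle d,d'\rangle/2}x^{d+d'}$. The plethystic exponential turns sums into products, and $\Exp(\LL^kx^d)=(1-\LL^kx^d)^{-1}$ for $k\in\ZZ$.

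For a $G_d$-variety $E$ with an equivariant map to $R_d$, put
\[
\cI(E)=\frac{\LL^{\chi_Q(d,d)/2}}{[G_d]}\Big(\int_E\varphi_d\Big)x^d.
\]
We extend $\cI$ additively to invariant constructible sets and to disjoint unions over $d$. For a constructible set $Y\subset X$, let $R^Y\subset\bigsqcup_dR_d$ be the set of $J$-modules supported in $Y$, and put $\cA^Y=\cI(R^Y)$.

The D6 framing $(Q_i,W_i)$ adds a node $\infty$ and an arrow $q:\infty\to i$, with $W_i=W$. For the D4 framing, let $I$ be the cut of the corner $D$, which lies between $z$ and $z'$. One chooses an arrow $a:i\to j$ of $I$ at which a zig-zag path of $z$ crosses one of $z'$. Then $Q_D$ has two new arrows $q:\infty\to i$ and $p:j\to\infty$, and $W_D=W+paq$ \cite{NYY}. An arrow lies on only two zig-zag paths, so by (T1) the arrow $a$ belongs to no corner cut other than $I$.

For $f=i$ or $D$, let $\cM_{f,d}$ be the moduli space of representations of $Q_f$ of dimension $(d,1)$ which are generated at $\infty$. It is smooth, and projective over the affine quotient \cite{King}. The coordinate ring of that quotient is generated by traces of cycles \cite{LP}. The framed series is
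\[
Z_f(x)=\sum_d\LL^{-\dim\cM_{f,d}/2}\Big(\int_{\cM_{f,d}}\varphi_{\Tr W_f}\Big)x^d.
\]
Restricting the integrals to $J$-modules supported in $Y$ defines $Z_i^Y$.

Put $\wt(q)=0$ and $\wt(p)=\kappa-\wt(a)$. The torus $\operatorname{Hom}(\Lambda,\CC^*)$ rescales the arrows, and acts on $\cM_{f,d}$ through $\operatorname{Hom}(M,\CC^*)$. The subtorus $\mathbb{T}^2=\operatorname{Hom}(L,\CC^*)$ preserves $\Tr W_f$. A slope is a linear form $s:L\to\mathbb{R}$, and it is generic if it is injective.

Let $\Delta_i$ be the set of paths of $J$ starting at $i$, ordered by $u\leq u'u$. Let $\Delta_D\subset\Delta_i$ consist of the paths avoiding $I$. The set $\Pi_f$ of pyramids is the set of finite lower ideals of $\Delta_f$. A pyramid $\pi$ is the basis of a quotient $V_\pi$ of $Je_i$, of dimension $d_\pi$. This quotient, with $p=0$ if $f=D$, is a critical point in $\cM_{f,d_\pi}$ fixed by the whole torus. Let $d^+_\pi,d^0_\pi,d^-_\pi$ be the numbers of weights of $T_{V_\pi}\cM_{f,d_\pi}$ on which $s$ is positive, zero and negative. The index is $\Ind^s_\pi=d^+_\pi-d^-_\pi$.

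\section{Modules with invertible and nilpotent cycles}\label{secinv}

\subsection{Decomposition by support}

The following is the usual Hall algebra argument \cite{KS08,MozWC}.

\begin{lemma}\label{hall}
For disjoint constructible sets $Y,Y'\subset X$, we have
\[
\cA^{Y\sqcup Y'}=\cA^Y\cA^{Y'},\qquad S_i^2(\cA^Y)=S_i(Z_i^Y)\,\cA^Y.
\]
\end{lemma}

\noindent Proof: Take $E'\to R_{d'}$ and $E''\to R_{d''}$, and put $d=d'+d''$. Let $E'*E''$ parametrize a representation $V\in R_d$, a subrepresentation $V'$, and lifts of $V'$ and $V/V'$ to $E'$ and $E''$. We claim that
\begin{equation}\label{product}
\cI(E'*E'')=\cI(E')\,\cI(E'').
\end{equation}
Let $R^+\subset R_d$ and $P\subset G_d$ consist of the elements preserving $\CC^{d'}\subset\CC^d$. Then $R^+$ is the attracting set of a cocharacter of $G_d$ with fixed locus $R^0=R_{d'}\times R_{d''}$. The variety $E'*E''$ is the Zariski locally trivial bundle over $G_d/P$ with fibre $R^+\times_{R^0}(E'\times E'')$. Since $\Tr W$ is $G_d$-invariant, Proposition \ref{integral} and (V2) give
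\[
\int_{E'*E''}\varphi_d=[G_d/P]\,\LL^{\sum_{b:j\to j'}d''_jd'_{j'}}\int_{E'}\varphi_{d'}\int_{E''}\varphi_{d''}.
\]
Now $[P]=[G_{d'}][G_{d''}]\LL^{\sum_jd'_jd''_j}$, and
\[
\chi_Q(d,d)-2\chi_Q(d'',d')=\chi_Q(d',d')+\chi_Q(d'',d'')+\langle d',d''\rangle.
\]
This proves \eqref{product}.

By (V2), only the points where $V$ is a $J$-module contribute to $\cI$. A $J$-module supported in $Y\sqcup Y'$ has exactly one submodule supported in $Y$ with quotient supported in $Y'$. So \eqref{product} gives the first formula.

For the second, consider pairs $(V,\xi)$ with $V\in R^Y$ and $\xi\in V_i$. The value of $\cI$ on the set of all pairs is $S_i^2(\cA^Y)$. On the set $H$ of pairs in which $\xi$ generates $V$, it is $S_i(Z^Y_i)$, because $\dim\cM_{i,d}=d_i-\chi_Q(d,d)$. Taking the submodule generated by $\xi$ identifies the set of all pairs with the part of $H*R^Y$ where $V$ is a $J$-module. Apply \eqref{product} again. $\Box$

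\subsection{Reduction to a cyclic quiver}

Fix a side $z$. Let $I$ be the cut of the corner between $z$ and $z^+$, and let $I'$ be the cut at the other end of $z$. Number the strips as in (T1); reversing the numbering does not change $N_z$. Let $\alpha_k=\alpha^z_k$ be the indicator vector of the nodes of the strip $k$.

Call an arrow \emph{neutral} if it lies outside $I\cup I'$. The neutral arrows connect all nodes of a strip, because the ends of an arrow of $I\cap I'$ are also joined by the rest of one of its faces.

\begin{lemma}\label{forms}
If $d=\sum_kn_k\alpha_k$, then $\langle d,-\rangle=0$ and
\begin{equation}\label{quad}
\chi_Q(d,d)+2\sum_{(b:j\to j')\in I}d_jd_{j'}=0.
\end{equation}
\end{lemma}

\noindent Proof: Incoming and outgoing arrows alternate around a tile $j$, so
\[
\langle d,e_j\rangle=\sum_{b:j\to j'}(d_{j'}-d_j)-\sum_{b:j'\to j}(d_{j'}-d_j).
\]
Only arrows on the zig-zag paths of $z$ contribute. These paths border the tile in pairs of consecutive edges. In each pair one arrow is incoming and one is outgoing, and their other ends lie in the same strip. The two terms cancel.

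In \eqref{quad}, an arrow contributes $d_jd_{j'}$ if it lies in $I$, and $-d_jd_{j'}$ otherwise. These signs alternate along a zig-zag path of $z$, so its arrows cancel. What remains is $\sum_kn_k^2(t_k-\nu_k+c_k)$, where the strip $k$ contains $t_k$ tiles, $\nu_k$ neutral edges and $c_k$ edges of $I\cap I'$. The vertices inside the open strip are matched in pairs by $I\cap I'$, so there are $2c_k$ of them. An annulus has Euler characteristic zero, hence $t_k-(\nu_k+c_k)+2c_k=0$. $\Box$

\begin{lemma}\label{morita}
Let $C$ be the oriented cycle with $K_z$ nodes. The algebra $A=J[(v^z)^{-1}]/(I)$ is Morita equivalent to $\CC C\otimes\CC[v^{\pm1}]$. The dimension vector $(n_k)$ of $C$ corresponds to $\sum_kn_k\alpha_k$. The element $v^{z^+}$ acts nilpotently on an $A$-module if and only if the corresponding representation of $C$ is nilpotent.
\end{lemma}

\noindent Proof: Inverting $v^z$ removes all the inequalities in (T2) except those for $I$ and $I'$. So $e_{j'}Ae_j$ has a basis indexed by the weights of weak paths $j\to j'$ with $\chi_I=0$ and $\chi_{I'}\geq0$. In particular, neutral arrows are invertible in $A$. Choose a node $j_k$ in each strip and put $e=\sum_ke_{j_k}$. Then $A$ is Morita equivalent to $eAe$, with the stated effect on dimension vectors.

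Choose a weak path $b_k:j_k\to j_{k+1}$ made of one arrow of $I'\setminus I$, and otherwise of neutral arrows and their inverses. Consider a basis element $u$ of $eAe$ starting at $j_k$, and put $r=\chi_{I'}(u)$. By (T1) it ends at $j_{k+r}$. Its weight differs from that of $b_{k+r-1}\cdots b_k$ by an element of
\[
M\cap\ker\chi_I\cap\ker\chi_{I'}=\ZZ\lambda_z.
\]
Thus $u=(v^z)^m\,b_{k+r-1}\cdots b_k$ for a unique $m\in\ZZ$, and $eAe=\CC C\otimes\CC[v^{\pm1}]$ with $v=ev^z$. For $u=v^{z^+}e_{j_k}$ we have $r>0$, which gives the last assertion. $\Box$

\begin{proposition}\label{count}
The formulas \eqref{key} hold.
\end{proposition}

\noindent Proof: Let $Y$ be one of the two sets in \eqref{key}. The function $\Tr W$ is linear in the arrows of $I$. The cycles representing $v^z$ and $v^{z^+}$ avoid $I$, so the condition of being supported in $Y$ involves only the other arrows. We can therefore apply (V3). It leaves the representations with $I=0$ and $\partial_bW=0$ for $b\in I$. As $v^z$ is invertible, these are $A$-modules. By Lemma \ref{morita} and \eqref{quad}, the powers of $\LL$ cancel, and
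\[
\cA^Y=\sum_{n\in\mathbb{N}^{K_z}}\frac{[\{(E,\gamma):\gamma\in\operatorname{Aut}E\}]}{[G_n]}\,x^{\sum_kn_k\alpha_k}.
\]
Here $G_n=\prod_kGL_{n_k}$. The representation $E$ of $C$ has dimension $n$, and is required to be nilpotent if $v^{z^+}=0$ on $Y$.

Over any field, a representation of $C$ is the direct sum of a nilpotent one and one whose arrows are invertible. Both have normal forms.
\begin{itemize}
\item The nilpotent part is uniquely a sum of strings, and a string is determined by its first node and its length. The strings have generating series $N_z$, so these normal forms have generating series $\Exp(N_z)$.
\item In the invertible part, all arrows but one can be made the identity. The last is classified by its invariant factors. These are uniquely of the form $\prod_{m\geq r}h_m$ for $r\geq1$, where the $h_m$ are monic polynomials with $h_m(0)\neq0$, almost all equal to $1$. The dimension at each node is $\sum_mm\deg h_m$. So these normal forms have generating series
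\[
\prod_{m\geq1}\frac{1-x^{m\delta}}{1-\LL x^{m\delta}}=\Exp(N_0).
\]
\end{itemize}
Let $\mathcal N_n$ be the variety of normal forms of the representations $E$ under consideration. The reduction to normal form works over the function field of any subvariety. Hence there is a piecewise regular map $E\mapsto g_E\in G_n$ with $g_E^{-1}E\in\mathcal N_n$. The map
\[
(E,\gamma)\longmapsto(g_E^{-1}E,\ \gamma g_E)
\]
is a piecewise isomorphism from the variety of pairs onto $\mathcal N_n\times G_n$: its inverse sends $(E_0,g)$ to $E=gE_0$ and $\gamma=gg_E^{-1}$. So the coefficients of $\cA^Y$ are the classes $[\mathcal N_n]$, which we have just computed. $\Box$

\subsection{The correction factor}

Let $z_1,\dots,z_m$ be the sides with $s(l_z)<0$, in cyclic order. They form a nonempty proper interval. Put
\[
X^+=\{v^{z_1}=\dots=v^{z_m}=0\}\subset X.
\]

\begin{proposition}\label{correction}
We have
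\[
Z_i=S_{-i}\Big[\Exp\Big(\sum_d\Delta^s\Omega_d\,\frac{\LL^{d_i}-1}{\LL^{1/2}-\LL^{-1/2}}\,x^d\Big)\Big]\,Z_i^{X^+}.
\]
\end{proposition}

\noindent Proof: Sort the points outside $X^+$ by the largest $r$ with $v^{z_r}\neq0$. By (T3),
\[
X\setminus X^+=\{v^{z_m}\neq0\}\sqcup\bigsqcup_{r<m}\{v^{z_r}\neq0,\ v^{z_{r+1}}=0\}.
\]
Lemma \ref{hall} and \eqref{key} give $\cA^X=F\cA^{X^+}$ with $F=\Exp(N_0+\sum_rN_{z_r})$. The series $F$ is central by Lemma \ref{forms}. The second formula of Lemma \ref{hall}, for $X$ and for $X^+$, then gives
\[
S_i(Z_i)=S_i^2(F)\,F^{-1}\,S_i(Z_i^{X^+}).
\]
Apply $S_{-i}$ and use \eqref{delta}. $\Box$

\subsection{Consequence for BPS invariants}

This subsection is not used in the proof of Theorem \ref{main}. Let $\mathcal B_d$ be the pushforward of the BPS sheaf of \cite{DM} along the projective map from the moduli space of $\theta$-semistable representations of $Q$ to the affine quotient $B_d$. The BPS sheaf is either zero or $\phi_{\Tr W}$ of the intersection complex, so $\mathcal B_d$ is self-dual. By definition, $\Omega_{\theta,d}=\int_{B_d}\mathcal B_d$, and the nilpotent invariant $\Omega^N_{\theta,d}$ is the class of the stalk of $\mathcal B_d$ at the origin. Theorems A and B of \cite{DM} give a product ordered by slope,
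\[
\cA^X=\prod^{\curvearrowright}_{l}\Exp\Big(\sum_{d\in l}\frac{\Omega_{\theta,d}}{\LL^{1/2}-\LL^{-1/2}}\,x^d\Big),
\]
and the same formula for $\cA^{\{0\}}$ with $\Omega^N_{\theta,d}$.

\medskip

\noindent Proof of Corollary \ref{bps}: By (T3), $X\setminus\{0\}$ is the disjoint union of the open orbit and of the sets $\{v^z\neq0,\ v^{z^+}=0\}$. On the open orbit $v^\kappa$ is invertible, hence so is every arrow, and only multiples of $\delta$ occur. Therefore
\[
\cA^X=\Exp\Big(\sum_zN_z+O\Big)\cA^{\{0\}}
\]
for some series $O$ in $x^\delta$. All monomials in the first factor are central, so it can be distributed among the slopes. The ordered factorization is unique, so
\[
\Omega_{\theta,d}-\Omega^N_{\theta,d}=(\LL^{1/2}-\LL^{-1/2})\,m_d\qquad\text{for }d\notin\mathbb{N}\delta.
\]
The cocharacter $\ell$ contracts $B_d$ to the origin. Since $\Tr W$ is homogeneous, $\mathcal B_d$ is locally constant along its orbits. The stalk at the origin is thus the ordinary cohomology of $\mathcal B_d$, that is, $\Omega^N_{\theta,d}$ is the Poincar\'e dual of $\Omega_{\theta,d}$. The last display now says that $\Omega_{\theta,d}-m_d\LL^{1/2}$ is self-dual. $\Box$

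\section{Toric localization}\label{secloc}

Fix $f$ and $d$, and put $\cM=\cM_{f,d}$ and $w=\Tr W_f$. If $f=D$, assume that $s(l_z),s(l_{z'})>0$. The torus $\mathbb{T}^2$ has finitely many stabilizers on $\cM$. So we can replace $s$ by an integral form with nearby direction, whose fixed locus $\cM^0$ is that of $\mathbb{T}^2$. We do this without changing the signs of $s$ on the $l_{\tilde z}$ or on the tangent weights at the finitely many $V_\pi\in\cM$. Then $s$ is an action of $\CC^*$ preserving $w$.

\subsection{Attracted points and fixed points}

The next lemma is found in \cite[\S3.8]{NYY}. We give a direct proof.

\begin{lemma}\label{d4}
At a critical point $V\in\cM_{D,d}$, all arrows of $I$ vanish.
\end{lemma}

\noindent Proof: On $V$ we have $aq=0$, $\partial_aW=-qp$, and $\partial_bW=0$ for $b\neq a$. The spaces at the nodes of $Q$ are spanned by the vectors $uq$, with $u$ a path of $Q$ starting at $i$. It suffices to show that $uq=0$ when $\chi_I(u)>0$. We use induction on $\ell(u)$.

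Since $a$ lies in no corner cut other than $I$, (T2) gives a path $u'$ with $u=u'a$ in $J$. So $u-u'a$ is a linear combination of elements $u_2(\partial_bW)u_1$ of weight $\wt(u)$. As $aq=0$, the vector $uq$ is a linear combination of the vectors $u_2q\,p\,u_1q$ coming from $b=a$. Here $u_1$ and $u_2$ both start at $i$ and have smaller $\ell$ than $u$. One of them has $\chi_I>0$, because $\partial_aW$ avoids $I$. So each term vanishes. $\Box$

\begin{lemma}\label{fixed}
$i)$ If $f=D$, every critical point has a limit as $t\to0$. If $f=i$, a critical point has a limit if and only if it is supported in $X^+$.

$ii)$ The critical points in $\cM^0$ are the $V_\pi$ with $\pi\in\Pi_f$ and $d_\pi=d$.
\end{lemma}

\noindent Proof: $i)$ Since $\cM$ is projective over the affine quotient, a point has a limit if and only if all cycles of negative $s$-weight have trace zero.

Let $f=i$. If $\lambda\in M^+$ and $s(\lambda)<0$, then a power of $v^\lambda$ is a monomial in the $v^z$ involving some $v^{z_r}$. So $v^\lambda$ is nilpotent on modules supported in $X^+$. Conversely, if all powers of each $v^{z_r}$ have trace zero, then the support lies in $X^+$.

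Let $f=D$. By Lemma \ref{d4}, a nontrivial cycle of $Q_D$ with nonzero trace avoids $I$. Replace each occurrence of $qp$ by a monomial of $\partial_aW$. This gives a cycle of $Q$ which has the same weight and still avoids $I$. The weight is then a nonzero element of the facet of $M^+$ spanned by $\lambda_z$ and $\lambda_{z'}$, where $s$ is positive.

$ii)$ At a fixed point, all cycles of nonzero $s$-weight have trace zero. For $f=D$, the previous paragraph then gives $puq=0$ for all paths $u$, so $p=0$. In both cases a fixed critical point $V$ is therefore the quotient of $Je_i$ by a submodule graded by $\Lambda/\ZZ\kappa$.

By (T2), each nonzero graded piece of $Je_i$ is $\CC[v^\kappa]u$ for a path $u$. All $v^z$ are nilpotent on $V$, since $s(l_z)\neq0$, and hence so is $v^\kappa$. So the submodule meets this piece in $(v^\kappa)^n\CC[v^\kappa]u$ for some $n$. It is thus spanned by paths, and $V=V_\pi$ with $\pi\in\Pi_i$. If $f=D$, then $\pi\subset\Delta_D$ by Lemma \ref{d4}. $\Box$

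\subsection{The sum over pyramids}

\begin{lemma}\label{morse}
The stalk of $\varphi_{w|\cM^0}$ at $V_\pi$ is $\LL^{d^0_\pi/2}$.
\end{lemma}

\noindent Proof: We may assume $d^0_\pi>0$. As $w$ is invariant, the critical points of $w|_{\cM^0}$ are critical points of $w$. So $V_\pi$ is an isolated critical point by Lemma \ref{fixed}. Let $\mu$ be its Milnor number.

For any cut $I$, the cocharacter $\chi_I$ acts on $\cM^0$, fixes $V_\pi$, and scales $w$ with weight one. In local coordinates where the unit circle acts unitarily, this action trivializes the Milnor fibration, so the monodromy is the identity. By A'Campo's theorem \cite{AC}, the monodromy at a critical point has Lefschetz number zero. Hence $1+(-1)^{d^0_\pi-1}\mu=0$, and $\mu=1$. The critical point is nondegenerate, and (V2) applies. $\Box$

\medskip

\noindent Proof of Theorem \ref{main}: Let $\cM^+_\pi\subset\cM$ be the set of points with limit $V_\pi$. The point $V_\pi$ has an invariant affine neighbourhood: the open set where chosen paths representing $\pi$, applied to $q$, form a basis. This neighbourhood contains $\cM^+_\pi$. Apply Proposition \ref{integral} to it, take the stalk at $V_\pi$, and use Lemma \ref{morse}:
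\[
\LL^{-\dim\cM/2}\int_{\cM^+_\pi}\varphi_w=\LL^{-(d^+_\pi+d^0_\pi+d^-_\pi)/2}\;\LL^{d^+_\pi}\;\LL^{d^0_\pi/2}=\LL^{\Ind^s_\pi/2}.
\]
By Lemma \ref{fixed} $ii)$, each critical point which has a limit lies in exactly one $\cM^+_\pi$. Summing over $\pi$ and $d$, and using Lemma \ref{fixed} $i)$, we obtain
\[
Z_D=\sum_{\pi\in\Pi_D}\LL^{\Ind^s_\pi/2}x^{d_\pi},\qquad Z_i^{X^+}=\sum_{\pi\in\Pi_i}\LL^{\Ind^s_\pi/2}x^{d_\pi}.
\]
The first formula is $i)$. The second, with Proposition \ref{correction}, is $ii)$. $\Box$

\section{Examples}\label{secex}

$\bullet$ $\CC^3$. Here $J=\CC[v_1,v_2,v_3]$, and the algebra of Lemma \ref{morita} is $\CC[v_1^{\pm1},v_2]$. Proposition \ref{count} counts conjugacy classes of matrices. A generic slope is negative on $m=1$ or $2$ sides, and \eqref{delta} equals $(\LL-1+m)\sum_{n\geq1}x^n$. The pyramid with one box has index $3-2m$. For both values of $m$, the coefficient of $x$ in Theorem \ref{main} $ii)$ is
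\[
\LL^{(3-2m)/2}+(\LL^{1/2}-\LL^{-1/2})(\LL-1+m)=\LL^{3/2},
\]
which is the virtual class of $\CC^3$.

\medskip

$\bullet$ $\CC^2/\ZZ_N\times\CC$. The quiver has loops $a_k$ and arrows $b_k:k\to k+1$ and $c_k:k+1\to k$, with $W=\sum_k(a_kc_kb_k-a_{k+1}b_kc_k)$. For the side of length $N$ we have $v^z=\sum_ka_k$. Cutting the arrows $c_k$ leaves the relations $b_ka_k=a_{k+1}b_k$. These say that $(a_k)$ is an endomorphism of the representation $(b_k)$ of the cyclic quiver. Lemma \ref{morita} shows that, once $v^z$ is inverted, every side of every consistent tiling reduces to this example.

\end{document}
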